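\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{df}[tm]{Definition}
\newcommand{\kbar}{\overline{k}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{Weak approximation on a smooth cubic surface with a double-six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a smooth cubic surface over a number field whose $27$ lines contain a Galois-stable double-six. This includes every cubic surface with a nonconstant Brauer class of order $2$. We prove that every universal torsor over $V$ with a rational point satisfies weak approximation, as predicted by Colliot-Th\'el\`ene and Sansuc. We describe the adelic closure of the rational points in terms of the Brauer--Manin set and the values of one quaternion algebra. We also give conditions on the Galois action on the lines under which the Brauer--Manin obstruction is the only obstruction to weak approximation. The main step is to show that the conic bundle attached to the double-six is birational, over the ground field, to a cubic threefold containing a line.
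\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the extent to which the $27$ lines on a smooth cubic surface $V$ over a number field $k$ govern its rational points. Kass and Wickelgren \cite{KW} showed that the arithmetic of the lines is constrained by an identity of quadratic forms. The Galois action on the lines also determines the group $\Br(V)/\Br(k)=H^1(k,\Pic V_{\kbar})$, and Colliot-Th\'el\`ene and Sansuc conjectured that
\begin{equation}\label{Eqn: CTS}
 V(k) \text{ is dense in the Brauer--Manin set } V(\bbA_k)^{\Br}.
\end{equation}
Their theory of descent \cite{CTS} reduces \eqref{Eqn: CTS} to two statements about the universal torsors over $V$. The first is that they satisfy the Hasse principle. The second is that those with a rational point satisfy weak approximation.

The Galois group acts on the lines through the Weyl group $W(E_6)$. Apart from the subgroup of index $2$, the largest proper subgroups of $W(E_6)$ are the stabilizer of a line, of index $27$, and the stabilizer of a double-six, of index $36$. Both statements are known when the Galois group fixes a line. Here we prove the second statement, and part of the first, when it fixes a double-six. Such a surface typically has Picard rank one over $k$, and then it has no conic bundle structure.

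Recall that a \emph{sixer} is a set of six pairwise disjoint lines. A \emph{double-six} consists of two sixers $\{a_i\}$ and $\{b_i\}$ such that $a_i$ meets $b_j$ exactly when $i\neq j$. Its stabilizer is $S_6\times\Z/2$. The first factor permutes the six \emph{opposite pairs} $\{a_i,b_i\}$, and the second exchanges the sixers. One consequence of our results can be stated without mentioning torsors.

\begin{tm}\label{Thm: Simple}
Let $V$ be a smooth cubic surface over a number field $k$ with a Galois-stable double-six. Suppose that every place $v$, with at most one exception, satisfies one of the following conditions:
\begin{itemize}
\item $v$ is finite and $V$ has good reduction at $v$;
\item the decomposition group at $v$ preserves each of the two sixers;
\item the decomposition group at $v$ has an orbit of odd length on the opposite pairs.
\end{itemize}
Then $V(k)$ is dense in $V(\bbA_k)^{\Br}$.
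\end{tm}

For example, let $F/k$ be a Galois extension with group $\operatorname{PSL}_2(\mathbb F_5)$, and let $K/k$ be a quadratic extension in which the places ramified in $F$ split. The action on $\bbP^1(\mathbb F_5)$ embeds $\operatorname{Gal}(FK/k)$ in $S_6\times\Z/2$. Every cyclic subgroup of $\operatorname{PSL}_2(\mathbb F_5)$ has an orbit of odd length. So \eqref{Eqn: CTS} holds for every cubic surface with this Galois action on its lines, whatever its bad reduction. These surfaces have Picard rank one.

A surface with a Galois-stable double-six satisfies the Hasse principle. Indeed, over an extension of degree at most $2$ it is a blow-up of a Severi--Brauer surface, and a cubic surface with a quadratic point has a rational point. We therefore assume that $V(k)\neq\emptyset$.

The surface is then defined by the determinant of a $3\times3$ matrix of linear forms that is hermitian over the quadratic algebra $k[\sqrt d]$ separating the two sixers. At a point $x$ of $V$ this matrix is congruent to a diagonal matrix $\operatorname{diag}(a,b,0)$. We attach to $x$ the quaternion algebra
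\[
\alpha(x)=(d,-ab).
\]
These algebras are the values of a class $\alpha\in\Br(V)$. The pullback of $\alpha$ to a universal torsor $\calT$ is a constant, which we denote by $\alpha(\calT)\in\Br(k)$.

\begin{tm}[Main Theorem]\label{Thm: Main}
Let $V$ be a smooth cubic surface over a number field $k$ with a Galois-stable double-six and a rational point.
\begin{enumerate}
\item Every universal torsor over $V$ with a rational point satisfies weak approximation.
\item A universal torsor $\calT$ with points over all completions of $k$ has a rational point if and only if $\alpha(\calT)$ lies in $\alpha(V(k))$. This set is a subgroup of $\Br(k)$, so the condition holds when $\alpha(\calT)=0$.
\item The closure of $V(k)$ in $V(\bbA_k)$ consists of those $(x_v)\in V(\bbA_k)^{\Br}$ for which some $x\in V(k)$ satisfies $\alpha(x)=\alpha(x_v)$ in $\Br(k_v)$ for all $v$.
\end{enumerate}
\end{tm}

The theorem can be applied to several double-sixes at once. Call two adelic points \emph{Brauer equivalent} if every class in $\Br(V)$ takes the same value on them at every place. There are finitely many equivalence classes.

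\begin{co}\label{Cor: Klein}
Let $V$ be a smooth cubic surface over a number field $k$ with a rational point and with $\Br(V)/\Br(k)\cong(\Z/2)^2$. The closure of $V(k)$ is a union of Brauer equivalence classes, and it contains at least half of the classes in $V(\bbA_k)^{\Br}$. If there is a place $v$ such that no class outside $\Br(k)$ is constant on $V(k_v)$, then \eqref{Eqn: CTS} holds.
\end{co}

These results fall short of \eqref{Eqn: CTS} for all surfaces with a double-six. By Theorem~\ref{Thm: Main}, what remains is to show that each of the finitely many quaternion algebras allowed by the Brauer--Manin set is the value of $\alpha$ at a rational point. We do not prove this in general. We also do not prove that the torsors in (1) are $k$-rational, and the method says nothing about surfaces with Galois group $W(E_6)$.

The proof replaces $V$, which need not contain a line over $k$, by a variety that does. The class $\alpha$ is represented by a smooth conic bundle $C\to V$. The hermitian matrices defining $V$ form a $4$-dimensional subspace of a $9$-dimensional space, and the determinant on the orthogonal complement defines a cubic threefold $X$.

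\begin{tm}\label{Thm: Threefold}
Let $V$ be a smooth cubic surface with a Galois-stable double-six and a rational point over a field $k$ of characteristic $0$. Then $C$ is $k$-birational to $X$. The threefold $X$ has exactly six singular points over $\kbar$, and its smooth locus contains a line defined over $k$.
\end{tm}

The hyperplanes through this line cut $X$ in cubic surfaces that contain a rational line. The fibration method then carries the known results for those surfaces back to $V$.

\subsection{Relation to other work}
Salberger and Skorobogatov \cite{SS} proved \eqref{Eqn: CTS} for cubic surfaces with a rational line, or equivalently for quartic del Pezzo surfaces with a rational point. Tschinkel and Zhang \cite{TZ} recently proved that universal torsors with a rational point over those surfaces are rational. The analogue of their theorem fails for del Pezzo surfaces of degree $2$ \cite{Irr}. For an arbitrary smooth cubic surface with a rational point, Swinnerton-Dyer \cite{SD01} proved weak approximation away from a finite set of places. Theorem~\ref{Thm: Main} excludes no places. The recent results of Alexeev--Schreieder \cite{AS} and Browning--Zanoli \cite{BZ} concern the existence of a rational point on a cubic surface rather than approximation.

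The correspondence between double-sixes and Brauer classes of order $2$ is due to Swinnerton-Dyer \cite{SD93}. Elsenhans and Jahnel \cite{EJ} computed the resulting obstruction in examples. Hermitian determinantal representations of real cubic surfaces are studied in \cite{BK}.

Over an algebraically closed field, the passage from a determinantal cubic surface to a six-nodal cubic threefold by orthogonal complement is classical. It is studied by Hassett and Tschinkel \cite{HT}, who also describe the lines that we use. The Hasse principle for six-nodal cubic threefolds is treated in \cite{CLSS}. Fibering a cubic hypersurface by the hyperplanes through a rational line, in order to prove weak approximation, is an idea of Harari \cite{Harari}. Our contribution is to identify the hermitian form of this threefold with the conic bundle of the double-six, and to use it to study the surface.

\section{Notation and conventions}\label{Section: Conventions}

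All fields have characteristic $0$. A smooth geometrically rational variety $Y$ over a number field $k$ \emph{satisfies} (BM) if the rational points of a smooth projective model of $Y$ are dense in the Brauer--Manin set of that model. This property depends only on the stable birational class of $Y$.

Let $S$ be a smooth cubic surface with a rational point, and let $T$ be the torus with character group $\Pic S_{\kbar}$. We use the following results. In (B)--(E), $k$ is a number field.

\begin{enumerate}
\item[(A)] The universal torsors $\calT\to S$ are torsors under $T$ and are the twists of any one of them by $H^1(k,T)$. They satisfy $\kbar[\calT]^*=\kbar^*$ and $\Pic\calT_{\kbar}=0$. Hence every torsor over $\calT$ under a torus comes from $k$, and every class in $\Br(S)$ pulls back to a unique class of $\Br(k)$. A smooth projective model of $\calT$ has only constant Brauer classes. Over a number field, every point of $S(\bbA_k)^{\Br}$ lifts to an adelic point of some universal torsor \cite{CTS}.

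\item[(B)] A $k$-torsor under a torus satisfies (BM) \cite{Sansuc}.

\item[(C)] Let $Y$ be smooth and geometrically rational, and let $W\to Y$ be a torsor under a torus. If every twist of $W$ satisfies (BM), then so does $Y$. See \cite[\S2]{HW20} and \cite[\S3]{Wit}.

\item[(D)] Let $Y$ be smooth, projective and geometrically rational, and let $Y\to\bbP^1$ have geometrically rational generic fiber. Suppose that every fiber has a geometrically integral component of multiplicity one, and that all but finitely many fibers over $\bbP^1(k)$ satisfy (BM). Then $Y$ satisfies (BM). This is due to Harari \cite{Harari}; see also \cite[\S9]{HW16}.

\item[(E)] Let $A_0(S)$ be the Chow group of zero-cycles of degree $0$. Evaluating a universal torsor on zero-cycles gives a homomorphism $\Phi\colon A_0(S)\to H^1(k,T)$ that is independent of the torsor. If $S$ is a conic bundle over $\bbP^1$, then
\[
A_0(S)\to\bigoplus_v A_0(S_{k_v})\to\operatorname{Hom}(H^1(k,\Pic S_{\kbar}),\mathbb Q/\Z)
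\]
is exact. The second map is given by $\Phi$, cup product and the sum of local invariants. Moreover, $\Phi$ maps the kernel of the first map onto the group of everywhere locally trivial classes in $H^1(k,T)$. This is Salberger's theorem \cite{Sal}.

\item[(F)] On a conic bundle surface over $\bbP^1$ with at most five singular geometric fibers, every zero-cycle of degree $2$ is rationally equivalent to an effective one \cite[Th\'eor\`eme~B]{CTC}.
\end{enumerate}

We also use that a torsor under a torus, defined on a smooth surface outside a finite set, extends to the whole surface.

In Sections~\ref{Section: Algebra} and~\ref{Section: Threefold}, $V=\{f=0\}$ is a smooth cubic surface over a field $k$, with a Galois-stable double-six and a rational point. It is $k$-unirational \cite{Kollar}. We write $V^\circ$ for the complement of its lines. If the line through $x,y\in V$ meets $V$ in three distinct points, then $x\circ y$ denotes the third. For fixed $x$, this defines a birational involution $t_x\colon y\mapsto x\circ y$. When $x\in V^\circ$, it extends to a morphism on $V-\{x\}$.

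\section{The quaternion algebra of a point}\label{Section: Algebra}

Here we construct the class $\alpha$ and the conic bundle $C$, and we show that the values of $\alpha$ form a group.

The two sixers give two contractions $V_{\kbar}\to\bbP^2$. Let $h$ and $h'$ be the pullbacks of the class of a line, so that $h+h'=-2K_V$. Let $K=k[\sqrt d]$ be the quadratic \'etale algebra corresponding to the Galois set $\{h,h'\}$. For a matrix $M$ over $K$, let $M^*$ be its conjugate transpose. Let $\Herm$ be the $9$-dimensional $k$-vector space of $3\times3$ matrices over $K$ with $M^*=M$.

To check geometric statements we fix a $k$-homomorphism $K\to\kbar$. It identifies $\Herm\otimes\kbar$ with the space of all $3\times3$ matrices. A column vector over $K\otimes\kbar$ becomes a pair $(u,u')$ of column vectors over $\kbar$, and the matrix $uu^*$ becomes $uu'^t$.

\begin{lm}\label{Lemma: Hermitian}
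There is a $4$-dimensional subspace $A\subset\Herm$ such that $V$ is the surface $\{\det=0\}\subset\bbP(A)$. Every nonzero singular matrix in $A\otimes\kbar$ has rank $2$. The maps $M\mapsto\ker M$ and $M\mapsto\ker M^t$ on $V_{\kbar}$ are the two contractions.
\end{lm}

\begin{proof}
Since $V$ has a rational point, there is a line bundle $\calL$ on $V_K$ whose two geometric classes are $h$ and $h'$. Its conjugate is $\calL^{-1}(2)$. By the classical theory of determinantal cubic surfaces \cite[\S6]{Beauville}, its minimal resolution on $\bbP^3_K$ has the form
\[
0\to\calO(-1)^3\xrightarrow{\ M\ }\calO^3\to\calL\to0,
\]
and $\det M$ is a unit multiple of $f$. Dualizing shows that the cokernel of $M^t$ is $\calL^{-1}(2)$. So the cokernel of $M^*$ is again $\calL$, and $M^*=PMQ$ for some $P,Q\in\operatorname{GL}_3(K)$.

After replacing $M$ by $PM$ and $Q$ by $QP^*$, we have $M^*=MQ$. It follows that $Q^*M=MQ^{-1}$, so the pair $(Q^*,Q^{-1})$ is an automorphism of the resolution. Such an automorphism is determined by the automorphism of $\calL$ that it induces, which is a scalar $c\in K^*$. Thus $M^*=c^{-1}M$ and $c\bar c=1$. By Hilbert's Theorem~90 there is a $\lambda\in K^*$ with $c=\bar\lambda/\lambda$, and then $\lambda M$ is hermitian.

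The resulting linear map $k^4\to\Herm$ is injective because $V$ is not a cone. Let $A$ be its image. A matrix of rank one in $A\otimes\kbar$ would be a singular point of $V$. The last assertion follows from the description of the two cokernels.
\end{proof}

Let $\Pi$ be the Weil restriction of $\bbP^2_K$ to $k$, so that $\Pi_{\kbar}=\bbP^2\times\bbP^2$. For a point $u$ of $\Pi$, set
\[
T_u=\{uw^*+wu^*\},\qquad N_u=\{H\in\Herm : Hu=0\},
\]
where $w$ ranges over all column vectors. These spaces have dimensions $5$ and $4$. They are orthogonal complements for the nondegenerate pairing $(M,H)\mapsto\tr(MH)$ on $\Herm$, because
\[
\tr((uw^*+wu^*)H)=\operatorname{Tr}_{K/k}(w^*Hu).
\]
At a geometric point $(u,u')$, the space $T_u$ consists of the matrices $ua^t+bu'^t$, and $N_u$ is defined by $Hu=0$ and $u'^tH=0$.

\begin{df}
Let $C=\{(M,u)\in V\times\Pi : M\in T_u\}$, with its reduced structure.
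\end{df}

\begin{lm}\label{Lemma: Conic}
The projection $C\to V$ is a smooth conic bundle. Let $\alpha\in\Br(V)$ be its class. If $M$ is a point of $V$ over an extension of $k$ and is congruent to $\operatorname{diag}(a,b,0)$, then $\alpha(M)=(d,-ab)$.
\end{lm}

\begin{proof}
A matrix $M$ of rank $2$ over $\kbar$ can be written as $ua^t+bu'^t$ exactly when $u\in\im M$. In that case $u'$ is determined up to a scalar by the map of rank one obtained by reducing $M$ modulo $u$. So $C_{\kbar}$ is the $\bbP^1$-bundle with fibers $\bbP(\im M)$.

Now let $M=\operatorname{diag}(a,b,0)$ and $u=(u_1,u_2,0)^t$. The condition $M\in T_u$ says that the hermitian form $M$ vanishes on $\{w: u^*w=0\}$. This is the conic $au_2\bar u_2+bu_1\bar u_1=0$, whose class is $(d,-ab)$.
\end{proof}

The adjugate matrix of $M$ is then $ab\cdot yy^*$ for a generator $y$ of $\ker M$. So in $\Br(k(V))$ we have
\begin{equation}\label{Eqn: Symbol}
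\alpha=(d,\,-\adj(M)_{11}/l^2)
\end{equation}
for any nonzero linear form $l$.

\begin{lm}\label{Lemma: Collinear}
Suppose that a line meets $V$ in three distinct points $M_1,M_2,M_3$, all defined over an extension $F$ of $k$. Then $\alpha(M_1)+\alpha(M_2)+\alpha(M_3)=0$.
\end{lm}

\begin{proof}
Let $y_i$ generate $\ker M_i$. For $i\ne j$, the linear function $M\mapsto y_i^*My_j$ vanishes at $M_i$ and at $M_j$, and hence on the whole line. The function $M\mapsto y_i^*My_i$ is a nonzero multiple of the differential of $\det$ at $M_i$. It does not vanish on the line, because the line is transverse to $V$.

It follows that the $y_i$ form a basis. In this basis the line is parametrized by diagonal matrices with entries $a_i(t-t_i)$, where $a_i\in F^*$ and $t_i\in F$. Then
\[
\alpha(M_1)=(d,\,-a_2a_3(t_1-t_2)(t_1-t_3)),
\]
and similarly for $M_2$ and $M_3$. The product of the three second entries is the square $(a_1a_2a_3)^2\prod_{i<j}(t_i-t_j)^2$.
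\end{proof}

\begin{co}\label{Cor: Group}
Let $\alpha_1,\dots,\alpha_n$ be the classes attached to some Galois-stable double-sixes, and let $F$ be an extension of $k$. The image of
\[
\ev=(\alpha_1,\dots,\alpha_n)\colon V(F)\to\Br(F)^n
\]
is a subgroup, and each nonempty fiber of $\ev$ is Zariski dense.
\end{co}

\begin{proof}
Choose a dominant rational map $\bbP^2\dashrightarrow V$. The pullbacks of the $\alpha_i$ are unramified, hence constant. So $\ev$ has a constant value $c$ on a dense subset $D\subset V(F)$. The classes have order at most $2$, so Lemma~\ref{Lemma: Collinear} says that $\ev(x\circ y)=\ev(x)+\ev(y)$.

For $x\in V(F)$, the value $\ev(x)+c$ is therefore taken on the dense set of points $x\circ y$ with $y\in D$. Applying this again to one such point shows that $\ev(x)$ is taken on a dense set. Any two values are thus taken at points $x$ and $y$ for which $x\circ y$ is defined, and so their sum is also a value.
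\end{proof}

Let $B\subset\Herm$ be the orthogonal complement of $A$. It has dimension $5$. Its matrices of rank one recover the double-six.

\begin{lm}\label{Lemma: RankOne}
Up to scalars there are exactly six matrices of rank one in $B\otimes\kbar$. If $H=yy'^t$ is one of them, then $\{My=0\}$ and $\{y'^tM=0\}$ are lines in $\bbP(A)$ that form an opposite pair of the double-six. This gives a Galois-equivariant bijection with the opposite pairs.
\end{lm}

\begin{proof}
We work over $\kbar$. Since $\tr(MH)=y'^tMy$, we have $H\in B$ exactly when $y'^t$ annihilates the space $Ay$. The set $\{M\in\bbP(A): My=0\}$ is a linear subspace of $V$ of dimension $3-\dim Ay$. As $V$ contains no plane, $\dim Ay\geq2$. Equality holds exactly when $y$ is the image of a line contracted by $M\mapsto\ker M$. There are six such points $y$, and each determines $y'$.

By symmetry, $\{y'^tM=0\}$ is a line of the other sixer. If a point $M$ lay on both lines, then $\adj(M)$ would be a multiple of $H$. It would then be orthogonal to $A$, and $V$ would be singular at $M$. So the two lines are opposite.
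\end{proof}

\begin{co}\label{Cor: OddOrbit}
Let $F$ be an extension of $k$. If its absolute Galois group preserves each sixer, or has an orbit of odd length on the opposite pairs, then $\alpha$ vanishes on $V(F)$.
\end{co}

\begin{proof}
In the first case $d$ is a square in $F$. In the second case, by Corollary~\ref{Cor: Group}, it suffices to consider $M\in V^\circ(F)$. Let $H=yy'^t$ be as in Lemma~\ref{Lemma: RankOne}. Then $y'^tM\neq0$, so there is a unique $u\in\bbP(\im M)$ with $y'^tu=0$. Write $M=ua^t+bu'^t$. We have $y'^tb\ne0$ and
\[
0=y'^tMy=(y'^tb)(u'^ty),
\]
so $u'^ty=0$. Hence the conic $C_M$ has exactly one geometric point $u$ with $H\in N_u$. An orbit of odd length therefore gives a divisor of odd degree on $C_M$, and the conic splits.
\end{proof}

The last lemma of this section is due to Swinnerton-Dyer \cite{SD93}. We include a proof in order to match his classes with ours.

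\begin{lm}\label{Lemma: OrderTwo}
Every element of order $2$ in $\Br(V)/\Br(k)$ is represented by the class $\alpha$ of a Galois-stable double-six.
\end{lm}

\begin{proof}
An element of order $2$ in $H^1(k,\Pic V_{\kbar})$ is represented by a cocycle $\sigma\mapsto(D-\sigma D)/2$, where $D$ is invariant modulo $2$. Its class depends only on $D$ modulo $2$ and $K_V$. The $63$ nonzero elements of $\Pic V_{\kbar}/(2,K_V)$ are represented, without repetition, by the $27$ lines and the $36$ pairs of roots $\pm r$.

If $D$ is the class of a line, then that line is Galois-stable and the cocycle is zero. So we may take $D=r$, and then $\{\pm r\}$ is Galois-stable. The classes $-K_V\pm r$ are the classes $h,h'$ of a double-six. The cocycle takes the value $r$ on the elements that exchange the sixers, and the value $0$ on the others.

Over $K$, the divisor of $\adj(M)_{11}=y_1y_1'$ is the sum of two conjugate divisors of classes $h$ and $h'$. The divisor of the function in \eqref{Eqn: Symbol} is thus the norm of a divisor of class $h+K_V=r$. So the cyclic algebra \eqref{Eqn: Symbol} gives the same element of $H^1(k,\Pic V_{\kbar})$.
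\end{proof}

\section{The orthogonal cubic threefold}\label{Section: Threefold}

In this section we prove Theorem~\ref{Thm: Threefold}, by combining the three statements below.

\begin{df}
Let $X$ be the subscheme $\{\det=0\}$ of $\bbP(B)\cong\bbP^4_k$.
\end{df}

\begin{lm}\label{Lemma: Singular}
The scheme $X$ is a geometrically integral cubic threefold. Its singular points are the six matrices of rank one in Lemma~\ref{Lemma: RankOne}.
\end{lm}

\begin{proof}
The differential of $\det$ at $H$ is $H'\mapsto\tr(\adj(H)H')$. It vanishes if $H$ has rank one. If $H$ has rank $2$, then $\adj(H)$ has rank one and so does not lie in $A\otimes\kbar=B^\perp\otimes\kbar$. The differential is then nonzero on $B$. It follows that $\det$ is not identically zero on $B$ and that $X$ has the stated singular locus. A hypersurface in $\bbP^4$ with finitely many singular points is geometrically integral.
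\end{proof}

\begin{pr}\label{Prop: Birational}
The threefolds $C$ and $X$ are $k$-birational.
\end{pr}

\begin{proof}
For every point $u$ of $\Pi$ we have $(A+T_u)^\perp=B\cap N_u$. Since $\dim A+\dim T_u=9$, this gives
\begin{equation}\label{Eqn: Dimensions}
\dim(A\cap T_u)=\dim(B\cap N_u).
\end{equation}
Let $C^\circ$ be the preimage of $V^\circ$ in $C$, and let $(M,u)$ be a geometric point of $C^\circ$. The linear space $\bbP(A\cap T_u)$ is contained in $V$ and contains $M$. As $M$ lies on no line of $V$, this linear space is the single point $M$. By \eqref{Eqn: Dimensions}, $\bbP(B\cap N_u)$ is a single point $H$ of $X$. We obtain a $k$-morphism
\[
\varphi\colon C^\circ\to X,\qquad (M,u)\mapsto H.
\]

Suppose that the image of $\varphi$ consisted of matrices of rank one. There are finitely many of these and $C^\circ$ is geometrically irreducible, so $\varphi$ would have a constant value $yy'^t$. Then $y'^tu=0$ for all $M\in V^\circ$ and all $u\in\im M$. That is, $y'^tM$ would vanish on all of $V$, contrary to Lemma~\ref{Lemma: RankOne}.

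So $H$ has rank $2$ on a dense open subset of $C^\circ$. On that subset $H$ determines $u$ through its two kernels, and $u$ determines $M=\bbP(A\cap T_u)$. Thus $\varphi$ is a generically injective morphism between geometrically integral threefolds. In characteristic $0$ such a morphism is birational.
\end{proof}

\begin{lm}\label{Lemma: Line}
The smooth locus of $X$ contains a line defined over $k$.
\end{lm}

\begin{proof}
Choose $M\in V^\circ(k)$, and let $E=\{H\in\Herm: MHM=0\}$. A change of basis $M\mapsto gMg^*$, $H\mapsto(g^*)^{-1}Hg^{-1}$ preserves the trace pairing, and we use one to make $M=\operatorname{diag}(a,b,0)$. Then $E$ consists of the matrices whose upper left $2\times2$ block is zero. So $E$ has dimension $5$, its elements are singular, and it is orthogonal to $M$.

Both $E$ and $B$ are $5$-dimensional subspaces of the $8$-dimensional space $M^\perp$. Hence $\dim(E\cap B)\geq2$, and $\bbP(E\cap B)\subset X$ contains a line over $k$. If a singular point $yy'^t$ of $X$ lay on this line, then $My=0$ or $y'^tM=0$. By Lemma~\ref{Lemma: RankOne}, $M$ would lie on a line of $V$, which it does not.
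\end{proof}

\section{Approximation on the cubic surface}\label{Section: Approximation}

We now let $k$ be a number field and prove the results stated in the introduction. We begin with cubic surfaces that contain a rational line, since these will be the fibers. The first lemma combines known results, in the manner of \cite{SS}.

\begin{lm}\label{Lemma: WithLine}
Let $S$ be a smooth cubic surface containing a line defined over $k$. A universal torsor $\calT\to S$ with points over all completions of $k$ is $k$-rational.
\end{lm}

\begin{proof}
The planes through the line make $S$ a conic bundle over $\bbP^1$ with five singular geometric fibers. Fix $x_0\in S(k)$, and let $\theta=\calT(x_0)\in H^1(k,T)$. For each place $v$ choose $x_v\in S(k_v)$ with $\calT(x_v)=0$. Then $\Phi(x_v-x_0)$ is the localization of $-\theta$.

By global reciprocity, the family $(x_v-x_0)$ is killed by the second map in (E). So there is a $z\in A_0(S)$ such that $\Phi(z)+\theta$ is everywhere locally trivial. By the last assertion of (E), we may change $z$ so that $\Phi(z)=-\theta$.

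We claim that $x_0+z$ is rationally equivalent to a rational point. Let $\eta$ be the class of the intersection of $S$ with a line of $\bbP^3$. By (F), the class $\eta-x_0-z$ is represented by an effective cycle $e$ of degree $2$. Choose a line $m$ over $k$ that contains $e$, taking it tangent to $S$ if $e$ is twice a point. If $m\subset S$, then $e$ is equivalent to $2y$ for a point $y\in m(k)$. In that case we replace $e$ by $2y$, and $m$ by a tangent line at $y$ that is not contained in $S$. The residual intersection of $m$ with $S$ is now a rational point $x$ equivalent to $x_0+z$, as claimed.

We have $\calT(x)=\theta+\Phi(z)=0$, so $\calT$ has a rational point. Contracting the line gives a quartic del Pezzo surface, and $\calT$ is birational to the product of $\mathbb A^1$ with a universal torsor over that surface. The latter has a rational point, so it is $k$-rational by \cite[Theorem~1.1]{TZ}.
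\end{proof}

\begin{co}\label{Cor: WithLine}
With $S$ as in Lemma~\ref{Lemma: WithLine}, every torsor $Y\to S$ under a torus $R$ satisfies (BM).
\end{co}

\begin{proof}
The varieties $Y\times_S\calT$, as $\calT$ ranges over the universal torsors, are the twists of one torsor over $Y$. By (C), it suffices to show that each of them satisfies (BM). By (A), we have $Y\times_S\calT\cong E\times_k\calT$ for a $k$-torsor $E$ under $R$. If $\calT$ has no point over some completion, there is nothing to prove. Otherwise $\calT$ is $k$-rational, so the product is stably birational to $E$, and (B) applies.
\end{proof}

From here on, $V$ is as in the Main Theorem.

\begin{pr}\label{Prop: Key}
Let $Y\to V$ be a torsor under a torus $R$. If the image of $\alpha$ in $\Br(k(Y))$ is zero, then $Y$ satisfies (BM).
\end{pr}

\begin{proof}
By hypothesis, the generic fiber of the conic bundle $Y\times_VC\to Y$ is split. So $Y\times_VC$ is birational to $Y\times\bbP^1$, and it suffices to prove (BM) for $Y\times_VC$.

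Let $\ell\subset X$ be a line as in Lemma~\ref{Lemma: Line}. The hyperplanes containing $\ell$ form a $\bbP^2$, and a general one cuts $X$ in a smooth cubic surface. Indeed, it misses the six singular points of $X$, and the section is smooth away from $\ell$ by Bertini's theorem. It is also smooth along $\ell$, because the tangent hyperplanes to $X$ at points of $\ell$ form a family of dimension at most one. Choose a pencil, defined over $k$, of sections $S_t\supset\ell$ with a smooth member.

By Proposition~\ref{Prop: Birational} and resolution of singularities, there is a smooth projective threefold $X'$ with birational morphisms to $C$ and to $X$, on which the pencil defines a morphism $X'\to\bbP^1$. Its generic fiber is birational to a smooth cubic surface containing $\ell$, and so has a rational point. Hence $X'\to\bbP^1$ has a section. As $X'$ is smooth, the section meets each fiber at a smooth point of that fiber. The component through this point is geometrically integral and has multiplicity one.

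The $R$-torsor $Y'=Y\times_VX'$ over $X'$ is birational to $Y\times_VC$. Choose a smooth projective variety $Z$ that contains $Y'$ as a dense open subset and to which the morphism to $X'$ extends. We apply (D) to $Z\to\bbP^1$.

The morphism $Y'\to X'$ is smooth with geometrically integral fibers. So every fiber of $Z\to\bbP^1$ has a geometrically integral component of multiplicity one. The generic fiber is geometrically rational. For all but finitely many $t\in\bbP^1(k)$, the fiber $Z_t$ is birational to an $R$-torsor over $X'_t$, and $X'_t\to S_t$ is a birational morphism of smooth projective surfaces. This morphism is an isomorphism outside a finite subset of $S_t$, so $Z_t$ is birational to an $R$-torsor over $S_t$. By Corollary~\ref{Cor: WithLine}, $Z_t$ satisfies (BM). Hence so does $Z$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
The set $\alpha(V(k))$ is a subgroup by Corollary~\ref{Cor: Group}. We first show that a universal torsor $\calT$ with $\alpha(\calT)\in\alpha(V(k))$ satisfies the Hasse principle and weak approximation.

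By Corollary~\ref{Cor: Group}, there is an $x\in V^\circ(k)$ with $\alpha(x)=\alpha(\calT)$. The torsor $t_x^*\calT$ over $V-\{x\}$ extends to a torsor $Y\to V$. Since $t_x$ is birational, $Y$ is birational to $\calT$. Lemma~\ref{Lemma: Collinear}, applied over $k(V)$, gives
\[
\alpha=t_x^*\alpha+\alpha(x)\quad\text{in }\Br(k(V)).
\]
The image of $t_x^*\alpha$ in $\Br(k(Y))$ is $\alpha(\calT)$. So the image of $\alpha$ is $2\alpha(x)=0$. By Proposition~\ref{Prop: Key}, $Y$ satisfies (BM), and therefore so does $\calT$. A smooth projective model of $\calT$ has only constant Brauer classes, so (BM) for $\calT$ is the Hasse principle together with weak approximation.

If $\calT$ has a rational point lying over $x\in V(k)$, then $\alpha(\calT)=\alpha(x)$. This proves (1) and (2).

For (3), suppose that $(x_v)\in V(\bbA_k)^{\Br}$ and $x\in V(k)$ satisfy $\alpha(x_v)=\alpha(x)$ for all $v$. By (A), $(x_v)$ lifts to an adelic point of a universal torsor $\calT$. The classes $\alpha(\calT)$ and $\alpha(x)$ agree at every place, so they are equal. Hence $\calT(k)$ is dense in $\prod_v\calT(k_v)$, and $(x_v)$ lies in the closure of $V(k)$.

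Conversely, $\alpha$ is locally constant on each $V(k_v)$ and is zero for almost all $v$. So a point in the closure of $V(k)$ has the same local values of $\alpha$ as any sufficiently close rational point. It also lies in the closed set $V(\bbA_k)^{\Br}$.
\end{proof}

We now deduce the other two results of the introduction.

\begin{proof}[Proof of Theorem~\ref{Thm: Simple}]
We may assume that $V(\bbA_k)\ne\emptyset$. Then $V(k)\neq\emptyset$, as explained in the introduction. At a place of good reduction, $\alpha$ is constant on $V(k_v)$ because $A_0(V_{k_v})=0$ \cite{CT83}. The constant is zero by Corollary~\ref{Cor: Group}. Together with Corollary~\ref{Cor: OddOrbit}, this shows that $\alpha$ vanishes on $V(k_v)$ for all places but at most one.

For a point $(x_v)$ of the Brauer--Manin set, the invariants of the $\alpha(x_v)$ sum to zero. So $\alpha(x_v)=0$ at every place. Since $0\in\alpha(V(k))$, part (3) of the Main Theorem applies.
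\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: Klein}]
By Lemma~\ref{Lemma: OrderTwo}, the three nonzero elements of $\Br(V)/\Br(k)$ are represented by classes $\alpha_1,\alpha_2,\alpha_3$ attached to Galois-stable double-sixes. Their sum is a constant of order at most $2$. By Lemma~\ref{Lemma: Collinear} it is also killed by $3$, so it is zero.

The invariants of the $\alpha_i$ thus define a map from $V(k_v)$ to the group $P\cong(\Z/2)^2$ of triples in $(\frac12\Z/\Z)^3$ with sum zero. Its image $P_v$ is a subgroup by Corollary~\ref{Cor: Group}, and $P_v=0$ for almost all $v$. The Brauer equivalence classes in $V(\bbA_k)^{\Br}$ correspond to the elements of
\[
G=\Big\{(s_v)\in\bigoplus_vP_v : \sum_vs_v=0\Big\}.
\]
The classes that contain a rational point form a subgroup $G_0$, again by Corollary~\ref{Cor: Group}. By part (3) of the Main Theorem, the closure of $V(k)$ is the union of these classes.

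Each nonzero $e\in P$ has a vanishing coordinate, say the $i$th. Suppose that all components of $s\in G$ lie in $\{0,e\}$. Then $\alpha_i$ is zero at every place on the class of $s$, and part (3) for the $i$th double-six shows that $s\in G_0$. So $G_0$ contains every $s\in G$ in which each nonzero element of $P$ occurs an even number of times. For an arbitrary $s\in G$, the three numbers of occurrences have the same parity. Hence $G_0$ has index at most $2$ in $G$.

Finally, suppose that none of the $\alpha_i$ is constant on $V(k_w)$. Then $P_w=P$. Any $s\in G$ is the sum, over $v\ne w$, of the elements with component $s_v$ at $v$ and at $w$ and with component zero elsewhere. Each of these lies in $G_0$, so $G_0=G$.
\end{proof}

\begin{thebibliography}{CLSS99}

\bibitem[AS26]{AS} V.~Alexeev and S.~Schreieder, \emph{Two proofs of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces}, arXiv:2609.15930.

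\bibitem[Bea00]{Beauville} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000).

\bibitem[BZ26]{BZ} T.~Browning and A.~Zanoli, \emph{$99.99\%$ of cubic surfaces have a rational point}, arXiv:2611.33932.

\bibitem[BK07]{BK} A.~Buckley and T.~Ko\v sir, \emph{Determinantal representations of smooth cubic surfaces}, Geom. Dedicata \textbf{125} (2007).

\bibitem[CT83]{CT83} J.-L.~Colliot-Th\'el\`ene, \emph{Hilbert's Theorem 90 for $K_2$, with application to the Chow groups of rational surfaces}, Invent. Math. \textbf{71} (1983).

\bibitem[CTC79]{CTC} J.-L.~Colliot-Th\'el\`ene and D.~Coray, \emph{L'\'equivalence rationnelle sur les points ferm\'es des surfaces rationnelles fibr\'ees en coniques}, Compositio Math. \textbf{39} (1979).

\bibitem[CTS87]{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. \textbf{54} (1987).

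\bibitem[CLSS99]{CLSS} D.~Coray, D.~Lewis, N.~Shepherd-Barron and P.~Swinnerton-Dyer, \emph{Cubic threefolds with six double points}, in Number theory in progress, vol.~1, de Gruyter, 1999.

\bibitem[EJ10]{EJ} A.-S.~Elsenhans and J.~Jahnel, \emph{On the Brauer--Manin obstruction for cubic surfaces}, J. Comb. Number Theory \textbf{2} (2010).

\bibitem[Har94]{Harari} D.~Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. \textbf{75} (1994).

\bibitem[HW16]{HW16} Y.~Harpaz and O.~Wittenberg, \emph{On the fibration method for zero-cycles and rational points}, Ann. of Math. \textbf{183} (2016).

\bibitem[HW20]{HW20} Y.~Harpaz and O.~Wittenberg, \emph{Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[HT10]{HT} B.~Hassett and Yu.~Tschinkel, \emph{Flops on holomorphic symplectic fourfolds and determinantal cubic hypersurfaces}, J. Inst. Math. Jussieu \textbf{9} (2010).

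\bibitem[KW21]{KW} J.~L.~Kass and K.~Wickelgren, \emph{An arithmetic count of the lines on a smooth cubic surface}, Compos. Math. \textbf{157} (2021).

\bibitem[Kol02]{Kollar} J.~Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu \textbf{1} (2002).

\bibitem[Pre26]{Irr} \emph{Stably irrational universal torsors over geometrically rational surfaces}, preprint, arXiv:2612.51127.

\bibitem[Sal88]{Sal} P.~Salberger, \emph{Zero-cycles on rational surfaces over number fields}, Invent. Math. \textbf{91} (1988).

\bibitem[SS91]{SS} P.~Salberger and A.~N.~Skorobogatov, \emph{Weak approximation for surfaces defined by two quadratic forms}, Duke Math. J. \textbf{63} (1991).

\bibitem[San81]{Sansuc} J.-J.~Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew. Math. \textbf{327} (1981).

\bibitem[SD93]{SD93} P.~Swinnerton-Dyer, \emph{The Brauer group of cubic surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{113} (1993).

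\bibitem[SD01]{SD01} P.~Swinnerton-Dyer, \emph{Weak approximation and $R$-equivalence on cubic surfaces}, in Rational points on algebraic varieties, Progr. Math. \textbf{199}, Birkh\"auser, 2001.

\bibitem[TZ26]{TZ} Yu.~Tschinkel and Z.~Zhang, \emph{Universal torsors over quartic del Pezzo surfaces and stable rationality}, arXiv:2608.20029.

\bibitem[Wit]{Wit} O.~Wittenberg, \emph{Park City lecture notes: around the inverse Galois problem}, IAS/Park City Mathematics Series.

\end{thebibliography}
\end{document}
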